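\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Zakharov-Kuznetsov equation on higher dimensional tori]{On the Cauchy problem for the Zakharov-Kuznetsov equation on higher dimensional tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Zakharov-Kuznetsov equation on $\T^n$ is shown to be locally well-posed in $H^s$ for $s>\max\{3/2,(n-2)/2\}$. For $n\geq 6$ and $s<(n-3)/2$ a resonant instability rules out Lipschitz dependence in every Sobolev norm. On $\T^3$ incidence geometry gives an estimate for the resonant interactions with no loss at all. Consequently the resonant system is globally well-posed in the energy space, and small solutions to the full equation outlive the nonlinear time scale.
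\end{abstract}

\maketitle

\section{Introduction}
We study real-valued solutions to the periodic Zakharov-Kuznetsov equation
\begin{equation}\label{eq:ZK}
\left\{\begin{array}{rl}
\partial_t u-\partial_{x_1}\Delta u&=u\partial_{x_1}u,\quad (t,x)\in\R\times\T^n,\\
u(0)&=u_0\in H^s(\T^n),
\end{array}\right.
\end{equation}
with $n\geq3$ and $\T=\R/2\pi\Z$. For $n=3$ it models ion-acoustic waves in a magnetized plasma \cite{ZK}. The flow conserves the mass $\int u^2$, the energy $\int|\nabla u|^2-u^3/3$, and the average of $u$ in $x_1$, which we call the zonal part.

On $\R^n$ Herr and Kinoshita \cite{HK1} proved local well-posedness above the scaling exponent $(n-4)/2$. Less is known on tori. On $\T^2$ the range $s>5/3$ of \cite{LPRT} was extended to $s>3/2$ in \cite{S} and to $s>1$ in \cite{KS}. For $n\geq3$ the closest earlier result is due to Schippa \cite{S} and requires $s>(n+1)/2$. That paper names the structure of the resonance set as the obstacle to further progress.

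As in \cite{S}, we call \eqref{eq:ZK} locally well-posed if smooth solutions exist for a time $T$ depending only on a bound for $\|u_0\|_{H^s}$, and the solution map has a unique continuous extension to $H^s$ with values in $C([0,T],H^s)$.

\begin{theorem}\label{thm:LWP}
Let $n\geq3$ and $s>s_n:=\max\{\frac32,\frac{n-2}2\}$. Then \eqref{eq:ZK} is locally well-posed in $H^s(\T^n)$. On bounded subsets of $H^s$ the solution map is Lipschitz for the $L^2$-norm.
\end{theorem}

This gains one derivative over \cite{S} for $n=4$ and $3/2$ derivatives for $n\geq5$. In these dimensions the solutions may be unbounded. For $n\geq6$ at most half a derivative remains to be gained, and the Euclidean exponent cannot be reached:

\begin{theorem}\label{thm:unstable}
Let $n\geq6$, $s<\frac{n-3}2$ and $\sigma\in\R$. There are no $r,T,C>0$ such that all smooth data with vanishing zonal part and $H^s$-norm less than $r$ have smooth solutions on $[0,T]$ which satisfy
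\begin{equation}\label{eq:Lip}
\|u(t)-\tilde u(t)\|_{H^\sigma}\leq C\|u(0)-\tilde u(0)\|_{H^\sigma},\qquad 0\leq t\leq T.
\end{equation}
\end{theorem}

Let us outline the proofs. Write $k=(k_1,k')\in\Z\times\Z^d$, $d=n-1$, and
\[
\omega(k)=k_1|k|^2,\qquad \widehat{S(t)f}(k)=e^{-it\omega(k)}\hat f(k).
\]
For fixed $k_1\neq0$ this is a Schr\"odinger flow on $\T^d$ with period $2\pi/|k_1|$. The corresponding observation on $\R^n$ was used in \cite{HK2}. We localize time to the scale $1/|k_1|$, following the short-time method of \cite{IKT}, and apply the Strichartz estimates of Bourgain and Demeter \cite{BD} in at most four transverse variables. The use of decoupling was suggested in \cite{S}. Theorem \ref{thm:unstable} comes from the resonant decay of a wave with $k_1=2N$ into waves with $k_1=N$. Periodic refocusing makes this decay fast.

We turn to the physical dimension $n=3$, where one would like to know whether smooth solutions are global. Let $\mathcal R$ be the set of $(k,l,m)\in(\Z^3)^3$ with
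\[
k+l+m=0,\qquad \omega(k)+\omega(l)+\omega(m)=0,\qquad (k_1,l_1,m_1)\neq0.
\]
Up to a constant, all resonant triads together are no stronger than a single one:

\begin{theorem}\label{thm:res}
For all $f,g,h:\Z^3\to[0,\infty)$,
\begin{equation}\label{eq:res}
\sum_{(k,l,m)\in\mathcal R}f(k)g(l)h(m)\lesssim\|f\|_{\ell^2}\|g\|_{\ell^2}\|h\|_{\ell^2}.
\end{equation}
\end{theorem}

We remove three explicit families of triads and show that the remaining graph has no large complete bipartite subgraph. A theorem of Tidor and Yu \cite{TY} then applies. For earlier uses of incidence geometry in periodic dispersive equations see \cite{BD,HKw}.

Averaging \eqref{eq:ZK} along the linear flow gives the resonant system
\begin{equation}\label{eq:RS}
\partial_t\hat U(-m)=-\frac{im_1}2\sum_{k,l:\,(k,l,m)\in\mathcal R}\hat U(k)\hat U(l).
\end{equation}
The nonlinearity carries one derivative and the energy controls exactly one. The absence of any loss in \eqref{eq:res} is therefore what allows us to reach the energy space.

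\begin{theorem}\label{thm:3D}
Let $n=3$.
\begin{enumerate}
\item[(a)] The system \eqref{eq:RS} is globally well-posed in $H^1(\T^3)$, with uniqueness in $L^\infty_tH^1$. For $s\geq1$,
\[
\|U(t)\|_{H^s}\leq\exp\big(C_s|t|\,\|U(0)\|_{H^1}\big)\|U(0)\|_{H^s}.
\]
\item[(b)] There are $c,C>0$ such that for smooth $u_0$ with $\|u_0\|_{H^4}\leq\eps\leq c$ the solution to \eqref{eq:ZK} stays smooth and satisfies $\|u(t)\|_{H^3}\leq C\eps e^{C\eps|t|}$ for $|t|\leq c\,\eps^{-1}\log(1/\eps)$.
\end{enumerate}
\end{theorem}

The energy method gives (b) only for $|t|\lesssim\eps^{-1}$. The analysis of rotating fluids in \cite{BMN} is in a similar spirit.

Two questions are left open. We do not close the gap between Theorems \ref{thm:LWP} and \ref{thm:unstable}, and we do not prove global regularity for \eqref{eq:ZK} on $\T^3$. The difficulty is the same in both cases: low frequencies can shift the time frequency of a mode $k$ by as much as $|k_1|$, so triads which are only nearly resonant must be controlled as well.

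Measures on tori are normalized. We use without further comment that smooth data have smooth solutions, which persist while $\|\nabla u\|_{L^\infty}$ stays bounded (cf. \cite{BS}).

\section{Function spaces}
Let $U^p$ and $V^p$ be the $L^2$-valued atomic and $p$-variation spaces adapted to $S(t)$. Functions are right-continuous and time intervals are half-open. We use the following facts from \cite{HHK}. Multiplication by $1_I$ is bounded on these spaces, and $U^2\subset V^2\subset U^p$ for $p>2$. If $\partial_tv-\partial_{x_1}\Delta v=f$ on $I=[t_0,t_1)$, then
\begin{equation}\label{eq:duhamel}
\|1_Iv\|_{U^2}\lesssim\|v(t_0)\|_{L^2}+\sup_{\|z\|_{V^2}\leq1}\Big|\int_I\int fz\,dx\,dt\Big|.
\end{equation}
The part of $v$ with modulation $|\tau+\omega(k)|\geq L$ has $L^2_{t,x}$-norm $O(L^{-1/2}\|v\|_{V^2})$. Hence, if $v$ is supported in an interval of length at most $1/J$, its space-time Fourier transform satisfies
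\begin{equation}\label{eq:mod}
\sum_k\int\Big\langle\frac{\tau+\omega(k)}J\Big\rangle^{2\beta}|\tilde v(\tau,k)|^2\,d\tau\lesssim_\beta J^{-1}\|v\|_{V^2}^2,\qquad 0<\beta<\tfrac12.
\end{equation}

For dyadic $N,J\geq1$ let $P_{N,J}$ project to the block
\[
\{k:\ N\leq\langle k\rangle<2N,\ J\leq|k_1|<2J\},
\]
and define $P_{N,0}$ with the condition $k_1=0$ instead. In Sections \ref{sec:tri}--\ref{sec:proof} all functions have a time-independent zonal part. For $T,\delta\in(0,1]$ and $J\geq1$ set
\[
\|v\|_{F_J}=\sup_{I\subset[0,T],\ |I|\leq\delta/J}\|1_Iv\|_{U^2},\qquad \|v\|_{F_0}=\sup_{t\in[0,T]}\|v(t)\|_{L^2}.
\]
Fix $s>s_n$. A weight is a positive sequence $\mu$ with $\mu_N\leq\mu_{2N}\leq2^{s+n}\mu_N$. Define
\[
\|v\|_{F^\mu}^2=\sum_{N,J}\mu_N^2\|P_{N,J}v\|_{F_J}^2,\qquad
\|v\|_{E^\mu}^2=\sum_{N,J}\mu_N^2\sup_{t\in[0,T]}\|P_{N,J}v(t)\|_{L^2}^2,
\]
and let $H^\mu$ be the corresponding space of data. For $\mu_N=N^\sigma$ we write $F^\sigma$ and $E^\sigma$.

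\section{Strichartz and trilinear estimates}\label{sec:tri}
Let $2\leq\nu\leq d$ and $K\geq1$. Tile $\Z^n$ by sets $Q=\{\kappa\}\times Q'$, where $\kappa\in\Z^{n-\nu}$ and $Q'\subset\Z^\nu$ is a cube of side $K$. Note that $k_1$ is constant on each tile. Put
\[
[f]_p=\Big(\sum_Q\|P_Qf\|_{L^p(\T^n)}^2\Big)^{1/2}.
\]
Suppose that one of $f_1,f_2,f_3$ has frequencies $|k|\leq2K$. This factor meets $O(K^{n-\nu})$ tiles, and once its tile is fixed, the other two tiles determine each other up to $O(1)$ choices. The inequalities of H\"older and Cauchy-Schwarz give
\begin{equation}\label{eq:holder}
\Big|\int f_1f_2f_3\,dx\Big|\lesssim K^{\frac{n-\nu}2}\prod_i[f_i]_{p_i},\qquad\sum_i\frac1{p_i}=1.
\end{equation}

\begin{lemma}\label{lem:str}
Let $2<p\leq2(\nu+2)/\nu$ and $|I|\leq1/J$, and let $v$ have frequencies $J\leq|k_1|<2J$. Then
\[
\big\|[v(t)]_p\big\|_{L^p(I)}\lesssim_\eps J^{-1/p}K^\eps\|1_Iv\|_{V^2}.
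\]
\end{lemma}
\begin{proof}
By \cite{BD} and Galilean invariance,
\[
\|e^{it\Delta}P_{Q'}g\|_{L^p([0,2\pi]\times\T^\nu)}\lesssim_\eps K^\eps\|P_{Q'}g\|_{L^2}.
\]
We rescale time by $k_1$ and sum over the tiles with Minkowski's inequality. This proves the claim for free solutions. It extends to $U^p$-atoms, and so to $V^2$.
\end{proof}

Set $\gamma=s_n-1=\max\{\frac12,\frac{n-4}2\}$.

\begin{proposition}\label{prop:tri}
Let $v_i=P_{N_i,J_i}v_i$ for $i=1,2,3$. Put $K=\min N_i$ and $J=\max J_i$, and suppose $J\geq1$. Let $\eps>0$. If $|I|\leq\delta/J$, then
\begin{equation}\label{eq:triA}
\Big|\int_I\int v_1v_2v_3\Big|\lesssim\delta^{1/2}J^{-1}K^{\frac{n-2}2+\eps}\prod_i\|1_Iv_i\|_{V^2}.
\end{equation}
Moreover, there is $\theta=\theta(\eps,n)>0$ such that for $t\leq T$
\begin{equation}\label{eq:triB}
\Big|\int_0^t\int v_1v_2v_3\Big|\lesssim T^\theta\delta^{-1}K^{\gamma+\eps}\prod_i\|v_i\|_{F_{J_i}}.
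\end{equation}
\end{proposition}
\begin{proof}
We may assume $J_1\leq J_2\leq J_3$. The integrals vanish unless $J_2\sim J$. For \eqref{eq:triA} use \eqref{eq:holder} with $\nu=2$ and exponents $(2,4,4)$. The first factor contributes $|I|^{1/2}$, and Lemma \ref{lem:str} applies to the other two.

The left side of \eqref{eq:triB} is $O(TK^{n/2}\prod\|v_i\|_{F_{J_i}})$ by Bernstein's inequality. Taking a geometric mean, it suffices to prove \eqref{eq:triB} without the factor $T^\theta$.

Suppose first that $J_1\geq1$. Take $\nu=\min\{d,4\}$, so that $(n-\nu)/2=\gamma$ and $p=3$ is admissible. Covering $[0,T]$ by $O(J_i/\delta)$ intervals gives
\[
\big\|[v_i]_3\big\|_{L^3([0,T])}\lesssim\delta^{-1/3}K^\eps\|v_i\|_{F_{J_i}},
\]
and \eqref{eq:holder} concludes this case.

Now let $J_1=0$. Then $v_1=V(x')$ is independent of time and $J_2=J_3=J$. By the matching of tiles used for \eqref{eq:holder}, we may localize $k'$ to a cube of side $K$ in each factor. Let $\Pi_{j,\lambda}$ project to $k_1=j$, $|k'|^2=\lambda$. For functions localized in this way we claim
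\begin{equation}\label{eq:zonal}
\Big|\int V\,\Pi_{j,\lambda}f\,\Pi_{-j,\lambda'}g\,dx\Big|\lesssim K^{\gamma+\eps}\|V\|_{L^2}\|\Pi_{j,\lambda}f\|_{L^2}\|\Pi_{-j,\lambda'}g\|_{L^2}.
\end{equation}
This is clear for the mean of $V$. For the rest, by Cauchy-Schwarz, it suffices to show that for $\zeta\neq0$ a cube of side $K$ contains $O(K^{2\gamma+\eps})$ lattice points $\eta$ with $|\eta|^2=\lambda$ and $|\eta+\zeta|^2=\lambda'$. If $d=2$, there are at most two. If $d\geq3$, fix $d-3$ coordinates of $\eta$, leaving free one in which $\zeta$ does not vanish. What remains is a circle in $\R^3$. Move the cube to the origin. If it contains three lattice points of the circle, then the circle projects bijectively to a plane ellipse with integer coefficients of size $K^{O(1)}$. By the divisor bound this ellipse has $O(K^\eps)$ lattice points. Since $d-3\leq2\gamma$, \eqref{eq:zonal} follows.

Let $|I|\leq\delta/J$, and let $w_i(\tau)$ be the Fourier transform in time of $1_Iv_i$. By Plancherel's theorem and \eqref{eq:zonal},
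\[
\Big|\int_I\int Vv_2v_3\Big|\lesssim K^{\gamma+\eps}\|V\|_{L^2}\sum_j\int\sum_{\lambda,\lambda'}\|\Pi_{j,\lambda}w_2(\tau)\|_{L^2}\|\Pi_{-j,\lambda'}w_3(-\tau)\|_{L^2}\,d\tau.
\]
For fixed $j$ at most $K^d$ values $\omega=j^3+j\lambda$ occur, and they are $J$-separated. Thus $\sum_\lambda\langle(\tau+\omega)/J\rangle^{-2\beta}\lesssim K^{d(1-2\beta)}$. Cauchy-Schwarz and \eqref{eq:mod}, with $\beta$ close to $1/2$, bound the last display by $J^{-1}K^{\gamma+2\eps}\prod\|v_i\|_{F_{J_i}}$. It remains to sum over $O(J/\delta)$ intervals.
\end{proof}

\section{Nonlinear and energy estimates}
Derivatives and differences of solutions both satisfy an equation
\begin{equation}\label{eq:lin}
\partial_tv-\partial_{x_1}\Delta v=\partial_{x_1}(bv),
\end{equation}
so we treat them together.

\begin{proposition}\label{prop:lin}
Let $b,v$ be smooth real functions satisfying \eqref{eq:lin} on $[0,T]$. For a weight $\mu$ put
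\[
\mathcal A=\|b\|_{F^s}\|v\|_{F^\mu}+\|\nabla b\|_{F^\mu}\|v\|_{F^{s-1}},
\]
where the second term is omitted if $\mu\equiv1$. Then
\begin{align}
\|v\|_{F^\mu}&\lesssim\|v\|_{E^\mu}+\delta^{1/2}\mathcal A,\label{eq:nonlin}\\
\|v\|_{E^\mu}^2&\lesssim\|v(0)\|_{H^\mu}^2+T^\theta\delta^{-1}\mathcal A\|v\|_{F^\mu}.\label{eq:energy}
\end{align}
The constants and $\theta>0$ depend only on $s$ and $n$.
\end{proposition}
\begin{proof}
Let $3\eps=s-s_n$. We first show that, for nonnegative $c_{N,J}$,
\begin{equation}\label{eq:sum}
\sum\mu_{N_3}N_1K^{\gamma+\eps}\|P_{N_1,J_1}b\|_{F_{J_1}}\|P_{N_2,J_2}v\|_{F_{J_2}}c_{N_3,J_3}\lesssim\mathcal A\|c\|_{\ell^2}.
\end{equation}
Here $K=\min N_i$, and the sum runs over the triples of blocks containing frequencies which add up to zero. We have $K^{\gamma+\eps}=K^{s-1}K^{-2\eps}$ and
\[
\mu_{N_3}N_1K^{s-1}\lesssim
\begin{cases}
N_1^s\mu_{N_2},&\text{if }N_3\lesssim N_2\text{ or }\mu\equiv1,\\
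N_1\mu_{N_1}N_2^{s-1},&\text{if }N_2\ll N_3\sim N_1.
\end{cases}
\]
For fixed $K$ there are $O(\log2K)$ choices for the lowest block. The other two blocks determine each other up to $O(\log2K)$ choices. Cauchy-Schwarz and the factor $K^{-2\eps}$ yield \eqref{eq:sum}.

For \eqref{eq:nonlin} only blocks with $J_3\geq1$ need an argument. Apply \eqref{eq:duhamel} to $P_{N_3,J_3}v$ on an interval of length at most $\delta/J_3$, and decompose $b$ and $v$ into blocks. Split the interval into $J/J_3$ equal pieces, where $J=\max J_i$, and use \eqref{eq:triA} on each. The derivative costs $J_3$, so each triple of blocks comes with the factor
\[
\delta^{1/2}K^{\frac{n-2}2+\eps}\leq\delta^{1/2}N_1K^{\gamma+\eps}.
\]
Now \eqref{eq:nonlin} follows from \eqref{eq:sum} by duality in $\ell^2$.

For \eqref{eq:energy} let $J\geq1$. Put $\chi(\xi)=\psi(\langle\xi\rangle/N)\psi(|\xi_1|/J)$, where $\psi\in C_c^\infty((1/2,4))$ is real and equals one on $[1,2]$. With the odd function $q(\xi)=\xi_1\chi(\xi)^2$, symmetrization gives
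\[
\frac d{dt}\|\chi(D)v\|_{L^2}^2=-i\sum_{k+l+m=0}\big(q(l)+q(m)\big)\hat b(k)\hat v(l)\hat v(m).
\]
Decompose into blocks. By symmetry we may suppose that the block of $m$ meets the support of $\chi$. Write
\[
q(l)+q(m)=-\int_0^1k\cdot\nabla q(m+\vartheta k)\,d\vartheta.
\]
The inverse Fourier transform of $\nabla q$ is bounded in $L^1(\R^n)$, uniformly in $N$ and $J$. Each term is therefore an average of integrals as in \eqref{eq:triB}, with translated factors and with one derivative on $b$. All our norms are translation invariant. We integrate in time and apply \eqref{eq:triB}, and then \eqref{eq:sum} with $c_{N,J}=\mu_N\|P_{N,J}v\|_{F_J}$.
\end{proof}

\section{Proof of Theorem \ref{thm:LWP}}\label{sec:proof}
Let $u$ be a smooth solution on $[0,T]$ with $\|u_0\|_{H^s}\leq R$. Apply Proposition \ref{prop:lin} with $b=u$, $v=\partial_{x_i}u$ and $\mu_N=N^{s-1}$. Since the mean is conserved, we obtain
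\begin{equation}\label{eq:boot}
\left\{\begin{array}{l}
\|u\|_{F^s}\leq C\|u\|_{E^s}+C\delta^{1/2}\|u\|_{F^s}^2,\\[2pt]
\|u\|_{E^s}^2\leq C^2R^2+CT^\theta\delta^{-1}\|u\|_{F^s}^3.
\end{array}\right.
\end{equation}
Assume $\|u\|_{E^s}\leq2CR$, and regard $f(\delta)=\|u\|_{F^s}$ as a function of dyadic $\delta$. It is bounded and satisfies $f(2\delta)\leq2f(\delta)$. The first line of \eqref{eq:boot} gives $f(\delta)\leq4C^2R$ whenever $C\delta^{1/2}f(\delta)\leq1/2$. This holds for very small $\delta$, and by induction for all $\delta$ with $16C^3R\delta^{1/2}\leq1$. If also $T^\theta\delta^{-1}R$ is small, the second line improves the assumption to $\|u\|_{E^s}\leq\frac32CR$. As $\|u\|_{E^s}$ is continuous in $T$, we conclude that
\[
\|u\|_{F^s}\lesssim R\qquad\text{if }\ \delta^{1/2}R\ll1\ \text{ and }\ T^\theta\delta^{-1}R\ll1.
\]
Choose $\delta$ and then $T$ in this way, depending only on $R,s,n$. The terms containing $\mathcal A$ in Proposition \ref{prop:lin} can now be absorbed for every weight, and so
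\begin{equation}\label{eq:persist}
\sup_{t\in[0,T]}\|\nabla u(t)\|_{H^\mu}\lesssim\|\nabla u_0\|_{H^\mu}.
\end{equation}
The weight $\mu_N=N^n$ controls $\|\nabla u\|_{L^\infty}$. Hence smooth solutions exist up to this time $T$.

The difference of two such solutions solves \eqref{eq:lin} with $b=(u+\tilde u)/2$. The case $\mu\equiv1$ gives
\begin{equation}\label{eq:diff}
\sup_{t\in[0,T]}\|u(t)-\tilde u(t)\|_{L^2}\lesssim\|u_0-\tilde u_0\|_{L^2}.
\end{equation}
We finish with an argument from \cite{KT}. If a sequence of smooth data converges in $H^s$, their gradients are bounded in $H^\mu$ for some weight with $\mu_N/N^{s-1}\to\infty$. By \eqref{eq:persist} the high frequencies of the solutions are uniformly small in $H^s$. By \eqref{eq:diff} the solutions then converge in $C([0,T],H^s)$. Since this holds for every such sequence, the solution map has a unique continuous extension, and \eqref{eq:diff} passes to the limit.\qed

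\section{Proof of Theorem \ref{thm:unstable}}
Suppose that $r,T,C$ exist, and let $\Phi_t$ be the flow. Write $\mathcal L=\partial_t-\partial_{x_1}\Delta$ and $\mathcal E(U)=\mathcal LU-U\partial_{x_1}U$. If $U$ is smooth, has no zonal part and satisfies $\|U(t)\|_{H^s}<r$ on $[0,T]$, then
\begin{equation}\label{eq:shadow}
\|U(T)-\Phi_TU(0)\|_{H^\sigma}\leq C\|\mathcal E(U)\|_{L^1([0,T],H^\sigma)}.
\end{equation}
Indeed, $\|U(t+h)-\Phi_hU(t)\|_{H^\sigma}\leq\int_t^{t+h}\|\mathcal E(U)\|_{H^\sigma}+O(h^2)$. Apply \eqref{eq:Lip} to $\Phi_{T-t-h}$, telescope, and let $h\to0$.

We construct two approximate solutions which violate \eqref{eq:Lip} and \eqref{eq:shadow}. Fix a large $\rho$ and let the integer $N$ tend to infinity. Time norms are taken on $[0,T]$, and implicit constants may depend on $T$ and $\rho$. The functions $P,P',W,W'$ below are $2\pi/N$-periodic in $t$ and in $x_1$. Their spatial frequencies have size comparable to $N$, so only $O(1)$ values of $k_1$ occur.

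\emph{The background.} Let $\chi\geq0$ be a product of even smooth functions of one variable, supported in $|\zeta|\leq1/2$ and equal to one near the origin. Put
\[
P=S(t)\Big(2\rho N^{1-d}\cos(2Nx_1)\sum_{\zeta\in\Z^d}\chi(\zeta/N)e^{i\zeta\cdot x'}\Big),\qquad\alpha=N^{1-d/2}\sim\|P(t)\|_{L^2}.
\]
A smooth quadratic Weyl sum of length $N$ with leading coefficient $2\pi\vartheta$ is
\[
O\big(Nq^{-1/2}(1+N|\vartheta-a/q|^{1/2})^{-1}\big)
\]
if $(a,q)=1$, $q\leq N$ and $|\vartheta-a/q|\leq1/(qN)$ (see \cite{B,KV}). As $d\geq5$, the $d$-th power of this bound has integral $O(N^{d-2})$ over a period. Hence
\[
\|P\|_{L^1L^\infty}\lesssim N^{-1},\qquad\|P\|_{L^\infty L^\infty}\lesssim N,\qquad\|P\|_{L^2L^\infty}\lesssim1.
\]
The function $P\partial_{x_1}P$ has $k_1=\pm4N$ and modulations of size $N^3$. Division by the modulation gives $P'$ with $\mathcal LP'=P\partial_{x_1}P$ and
\[
\|P'\|_{L^2L^2}\lesssim N^{-2}\alpha,\qquad\|P'\|_{L^\infty L^2}\lesssim N^{-1}\alpha,\qquad\|P'\|_{L^2L^\infty}\lesssim N^{-1}.
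\]
The last two bounds follow from the first by Bernstein's inequality in $t$ and in $x$. For $U^0=P+P'$ we obtain $\|\mathcal E(U^0)\|_{L^1L^2}\lesssim N^{-1}\alpha$.

\emph{The unstable mode.} The relation $\omega(2N,\eta+\eta')=\omega(N,\eta)+\omega(N,\eta')$ is equivalent to
\begin{equation}\label{eq:quadric}
|\eta-\eta'|^2=12N^2+3|\eta+\eta'|^2.
\end{equation}
Let $A(\eta,\eta')=\rho N^{2-d}\chi((\eta+\eta')/N)$ if \eqref{eq:quadric} holds, and zero otherwise. This symmetric matrix is supported in $|\eta|,|\eta'|\leq3N$. Since $d\geq5$, a positive integer $M$ has $\sim M^{d/2-1}$ representations as a sum of $d$ squares. For fixed $\eta$, \eqref{eq:quadric} is a sphere centered at $-2\eta$, so the row sums are at most $C_d\rho$. Taking $\eta=p+p'$ and $\eta'=p-p'$ with $|p'|^2=3N^2+3|p|^2$ shows that the sum of all entries is at least $c_d\rho N^d$. After adjusting $c_d$, the largest eigenvalue $\lambda$ satisfies
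\[
c_d\rho\leq\lambda\leq C_d\rho.
\]
Let $\psi$ be a real unit eigenvector and
\[
W=S(t)\,2\operatorname{Re}\Big(e^{i\pi/4}e^{iNx_1}\sum_\eta\psi(\eta)e^{i\eta\cdot x'}\Big).
\]
The part of $\partial_{x_1}(PW)$ with modulation zero is exactly $\lambda W$. The frequencies $k_1=\pm3N$ do not contribute to it, because there $|\omega|\geq27N^3$, whereas $|\tau|\leq19N^3$.

Let $W'$ be the periodic solution to $(\mathcal L+\lambda)W'=\partial_{x_1}(PW)-\lambda W$. The right side is $O(1)$ in $L^1L^2$, and $S(-t)W'$ has mean zero over a period. Integration over one period gives
\[
\|W'\|_{L^\infty L^2}\lesssim N^{-1}(1+\|W'\|_{L^\infty L^2}),
\]
so $\|W'\|_{L^\infty L^2}\lesssim N^{-1}$. The function $Z=e^{\lambda t}(W+W')$ solves $\mathcal LZ=e^{\lambda t}\partial_{x_1}(PW)$.

Lemma \ref{lem:str} with $\nu=d$ and $p=2(d+2)/d$, followed by Bernstein's inequality, gives $\|W\|_{L^2L^4}\lesssim N^{d/4-d/(d+2)+\eps}$. Since $d/(d+2)>2/3$,
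\[
\|Z\|_{L^2L^4}\lesssim N^{d/4-2/3},\qquad\|Z\|_{L^2L^\infty}\lesssim N^{d/2-2/3}.
\]

\emph{Conclusion.} Put $\beta=N^{-5/6}\alpha$ and $U^1=U^0+\beta Z$. Then
\[
\mathcal E(U^1)=\mathcal E(U^0)-\beta\,\partial_{x_1}\big(e^{\lambda t}PW'+P'Z+\tfrac12\beta Z^2\big).
\]
In $L^1L^2$ the four terms are bounded by $\beta$ times $N^{-1/6}$, $N^{-1}$, $N^{-2/3}$ and $N^{-1/6}$, respectively. Both $U^0$ and $U^1$ have no zonal part, and their $H^s$-norms are $O(N^s\alpha)=O(N^{s-(n-3)/2})$, which tends to zero. Therefore \eqref{eq:Lip} and \eqref{eq:shadow} give
\[
\|Z(T)\|_{H^\sigma}\leq C\|Z(0)\|_{H^\sigma}+o(N^\sigma).
\]
Since $\|W(t)\|_{H^\sigma}\sim N^\sigma$ is constant in time, it follows that $e^{c_d\rho T}\leq C$. This is false for large $\rho$.\qed

\section{Resonances in three dimensions}
Let $n=3$. In terms of the symmetric trilinear form
\[
\phi(k,l,m)=k_1\,l\cdot m+l_1\,k\cdot m+m_1\,k\cdot l
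\]
we have $\phi(k,k,l)=\nabla\omega(k)\cdot l$, and the resonance function is
\begin{equation}\label{eq:Omega}
\begin{split}
\Omega(k,l)&=\omega(k+l)-\omega(k)-\omega(l)=\phi(k,k,l)+\phi(k,l,l)\\
&=3k_1l_1(k_1+l_1)+l_1|k'|^2+k_1|l'|^2+2(k_1+l_1)\,k'\cdot l'.
\end{split}
\end{equation}
If $k_1\neq0$, the quadratic form $\phi(k,\cdot,\cdot)$ is definite on $\{l_1=0\}$. So it does not vanish identically on any plane through the origin.

\subsection{Complete bipartite subgraphs}
Define a symmetric relation on $\R^3$ by
\[
\mathcal G=\big\{(k,l):\ \Omega(k,l)=0,\ \ k_1l_1(k_1+l_1)\neq0,\ \ \phi(k,k,l)\neq0,\ \ k'\cdot l'\neq0\big\}.
\]

\begin{lemma}\label{lem:free}
There are no sets $A,B\subset\R^3$ with $|A|=|B|=17$ and $A\times B\subset\mathcal G$.
\end{lemma}
\begin{proof}
Suppose that there are. Each of the first three steps holds with $A$ and $B$ exchanged.

\emph{Step 1: at most two points of $A$ have the same first coordinate.} Suppose that three have $k_1=j$. By \eqref{eq:Omega}, for each $l\in B$ they lie on the circle $|k'|^2-2c\cdot k'+c_0=0$, where
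\[
c=-\frac{j+l_1}{l_1}\,l',\qquad c_0=\frac{jl_1|c|^2}{(j+l_1)^2}+3j(j+l_1).
\]
The three points determine $c$ and $c_0$. Then $l_1$ solves a cubic equation and determines $l'$. So $|B|\leq3$, a contradiction.

\emph{Step 2: if $A$ lies in a plane $H\ni0$, then three of its points are collinear.} Otherwise $A$ lies on only one conic in $H$. Fix $l^0\in B$. For each $l\in B$ there is then $\tau\neq0$ with $\Omega(\cdot,l)=\tau\Omega(\cdot,l^0)$ on $H$. With $e=l-\tau l^0$ this means
\begin{equation}\label{eq:conic}
\phi(e,k,k)=0,\qquad\big(\nabla\omega(l)-\tau\nabla\omega(l^0)\big)\cdot k=0\qquad(k\in H).
\end{equation}
The first identity forces $e_1=0$. It then reads $k_1\,k\cdot e=0$, and so $e\perp H$.

If $e=0$, then $0=\Omega(k,\tau l^0)=\tau(1-\tau)\phi(k,k,l^0)$ for $k\in A$, whence $l=l^0$. If $e\neq0$, rotate about the first axis so that $H=\{k_3=0\}$. Then $l=(\tau l_1^0,\tau l_2^0,l_3)$, and $l_2^0\neq0$ because $k'\cdot(l^0)'\neq0$ on $A$. Since $\nabla\omega(l)=(3l_1^2+|l'|^2,2l_1l')$, the second identity in \eqref{eq:conic} gives $\tau=1$ and $l_3=\pm l_3^0$. So $|B|\leq2$, a contradiction.

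\emph{Step 3: no three points of $A$ are collinear.} Suppose that three lie on $k+\R e$. By Step 1, $e_1\neq0$. For $l\in B$ the quadratic polynomial $t\mapsto\Omega(k+te,l)$ vanishes, so $B$ lies in the plane $\phi(e,e,\cdot)=0$. By Steps 1 and 2, three points of $B$ lie on a line $l+\R f$ with $f_1\neq0$. Hence $\Omega(k+te,l+t'f)=0$ for all $t,t'$. Comparing coefficients,
\begin{gather}
\phi(e,e,f)=\phi(e,f,f)=\phi(e,e,l)=\phi(f,f,k)=0,\label{eq:lines1}\\
\phi(e,l,2k+l)=\phi(f,k,k+2l)=0.\label{eq:lines2}
\end{gather}
Normalize $\omega(e)=\omega(f)=1$, and choose the base points so that $\phi(e,e,k)=\phi(f,f,l)=0$. By \eqref{eq:lines1} the functionals $\phi(e,e,\cdot)$ and $\phi(f,f,\cdot)$ are independent. Let $g$ span their common kernel. Then $e,f,g$ is a basis, $k=\alpha g$, $l=\beta g$, and
\[
\omega(xe+yf+zg)=x^3+y^3+2\phi(e,f,g)xyz+\big(\phi(e,g,g)x+\phi(f,g,g)y\big)z^2+\omega(g)z^3.
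\]
This cubic is a linear form times a definite quadratic form. As it has no terms $x^2z$ and $y^2z$, the factorization must be
\[
(x+y+pz)\big(x^2-xy+y^2-p(x+y)z+qz^2\big).
\]
Thus $\phi(e,g,g)=\phi(f,g,g)=q-p^2$. This number is positive, being the value of the definite factor at $(p,p,1)$. Now \eqref{eq:lines2} gives $\beta(2\alpha+\beta)=\alpha(\alpha+2\beta)=0$, so $\alpha=\beta=0$. But $\phi(te,te,t'f)=0$, so no pair from the two lines belongs to $\mathcal G$.

\emph{Step 4.} By Steps 2 and 3, both $A$ and $B$ span $\R^3$. By \eqref{eq:Omega}, the vectors $(k,\nabla\omega(k))$, $k\in A$, are orthogonal in $\R^6$ to the vectors $(\nabla\omega(l),l)$, $l\in B$. One of these families, say the first, spans at most three dimensions. So $\nabla\omega$ agrees with a linear map on $A$:
\[
3k_1^2+|k'|^2=c\cdot k,\qquad2k_1k'=k_1\tilde c+Mk'\qquad(k\in A),
\]
where $c\in\R^3$, $\tilde c\in\R^2$ and $M$ is a $2\times2$ matrix. For all but two values of $k_1$ we have $k'=k_1(2k_1-M)^{-1}\tilde c$. Insert this into the first equation and multiply by $\det(2k_1-M)^2$. The result is a polynomial equation of degree exactly six. Hence $k_1$ takes at most eight values on $A$, and $|A|\leq16$ by Step 1.
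\end{proof}

\subsection{Proof of Theorem \ref{thm:res}}
We use the semialgebraic Zarankiewicz theorem of Tidor and Yu, which removes an $\eps$-loss from \cite{FPSSZ}. See \cite[Theorem 1.6]{TY}, and Section 5 there for parts of different sizes. If a semialgebraic set $\mathcal G\subset\R^3\times\R^3$ contains no product of two sets of cardinality $u$, then for finite $A,B$
\begin{equation}\label{eq:TY}
|\mathcal G\cap(A\times B)|\lesssim(|A||B|)^{3/4}+|A|+|B|.
\end{equation}
The constant depends only on $u$ and on the degrees of the polynomials defining $\mathcal G$.

We first treat the triads for which some pair does not lie in $\mathcal G$. By Cauchy-Schwarz, \eqref{eq:res} holds for any family of triads with the following property: the pairs $(k,l)$ are covered by products $A_i\times B_i$, the $A_i$ and the $B_i$ have bounded overlap, and within each product a given value of $k+l$ comes from $O(1)$ pairs of the family. Up to permutations there are three cases.
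\begin{enumerate}
\item[(i)] $m_1=0$. Then $k_1=-l_1\neq0$ and $|k'|=|l'|$. Group the pairs by $k_1$ and $|k'|$. A nonzero vector is a sum of two points of a given circle in at most two ways. The triads with $m=0$ contribute at most $h(0)\|f\|_{\ell^2}\|g\|_{\ell^2}$.
\item[(ii)] $k_1l_1m_1\neq0$ and $\phi(k,k,l)=0$. Then also $\phi(k,l,l)=0$. Each of the lines $\R k$, $\R l$ therefore leaves at most two choices for the other. Group the pairs by these lines. They are distinct because $\omega(k)\neq0$, so $k+l$ determines the pair.
\item[(iii)] $k_1l_1m_1\neq0$ and $k'\cdot l'=0$. Group the pairs by the orthogonal lines $\R k'$, $\R l'$, with two further groups for $k'=0$ and $l'=0$. Within a group $k+l$ determines $k'$ and $l'$. By \eqref{eq:Omega}, $k_1$ then solves a quadratic equation with leading coefficient $3m_1\neq0$.
\end{enumerate}

In the remaining triads all three pairs lie in $\mathcal G$. Ordering the values of $f$ by size, we write
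\[
f\leq\sum_{a\ \mathrm{dyadic}}f_a\,a^{-1/2}1_{A_a},\qquad|A_a|=a,\qquad\sum_af_a^2\lesssim\|f\|_{\ell^2}^2,
\]
and likewise for $g$ and $h$. By symmetry it suffices to consider sets of sizes $a\leq b\leq c$. Lemma \ref{lem:free} and \eqref{eq:TY}, applied to the two smaller sets, bound the number of triads by $C((ab)^{3/4}+b)$. Their total contribution is at most a constant times
\[
\sum_{a\leq b\leq c}\Big[\Big(\frac ac\Big)^{1/4}+a^{-1/2}\Big(\frac bc\Big)^{1/2}\Big]f_ag_bh_c\lesssim\|f\|_{\ell^2}\|g\|_{\ell^2}\|h\|_{\ell^2},
\]
by Schur's test.\qed

\subsection{Proof of Theorem \ref{thm:3D}}
(a) Truncate \eqref{eq:RS} to a ball of frequencies. For even $\Psi$, symmetrization gives
\[
\frac d{dt}\sum_k\Psi(k)|\hat U(k)|^2=-\frac i3\sum_{\mathcal R}\big(k_1\Psi(k)+l_1\Psi(l)+m_1\Psi(m)\big)\hat U(k)\hat U(l)\hat U(m).
\]
The symbol vanishes for $\Psi=\langle k\rangle^2$, so the $H^1$-norm is conserved. For $\Psi=\langle k\rangle^{2s}$ it is $O(|k|\langle l\rangle^s\langle m\rangle^s)$ when $k$ is the smallest frequency. Theorem \ref{thm:res} and Gronwall's lemma give the stated $H^s$-bound.

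By Theorem \ref{thm:res} the right side of \eqref{eq:RS} is a continuous quadratic map from $L^2$ to $H^{-1}$ and from $H^1$ to $L^2$. Compactness yields a global solution with $\|U(t)\|_{H^1}\leq\|U(0)\|_{H^1}$. If $U,\tilde U\in L^\infty_tH^1$ are solutions and $V=U-\tilde U$, then
\[
\frac d{dt}\|V\|_{L^2}^2=\frac i2\sum_{\mathcal R}k_1\widehat{(U+\tilde U)}(k)\hat V(l)\hat V(m)\lesssim\|U+\tilde U\|_{H^1}\|V\|_{L^2}^2.
\]
This gives uniqueness and continuous dependence in $L^2$. Reversing time shows that the $H^1$-norm is constant. Convergence in $L^2$ together with convergence of the $H^1$-norms implies convergence in $H^1$. Hence $U(t)\in H^1$ is jointly continuous in $t$ and $U(0)$.

(b) By time reversal we may take $t\geq0$. Conservation of mass and energy gives $\|u(t)\|_{H^1}\lesssim\eps$. We use an energy built from a time derivative (cf. \cite{PTV}) and a normal form correction (cf. \cite{Sh}). The function $w=\partial_tu$ has no zonal part and solves $\partial_tw=\partial_{x_1}(\Delta w+uw)$. Therefore
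\[
\frac d{dt}\int|\nabla w|^2-uw^2\,dx=-\int w^3\,dx.
\]
Write $\Sigma=\omega(k)+\omega(l)+\omega(m)\in\Z$ and $G=\partial_{x_1}(uw)$. With sums over $k+l+m=0$, the real quantity
\[
\mathcal H=\int|\nabla w|^2-uw^2\,dx-\sum_{\Sigma\neq0}\frac{\hat w(k)\hat w(l)\hat w(m)}{i\Sigma}
\]
satisfies
\[
\frac{d\mathcal H}{dt}=-\sum_{\mathcal R}\hat w(k)\hat w(l)\hat w(m)-3\sum_{\Sigma\neq0}\frac{\hat G(k)\hat w(l)\hat w(m)}{i\Sigma}.
\]
By Sobolev embedding, $\mathcal H\sim\|w\|_{H^1}^2$ as long as $\|w\|_{H^1}$ is below a small absolute constant $c_0$.

In the first sum we place the smallest frequency in $H^{-2}$. By Theorem \ref{thm:res} this sum is $O(\|w\|_{H^{-2}}\|w\|_{H^1}^2)$, and $\|w\|_{H^{-2}}\lesssim\eps$ by \eqref{eq:ZK}. For the second sum we use $|\Sigma|\geq1$ and $H^1\cdot H^1\subset H^{1/2}$. They give the bound $\|G\|_{H^{-1/2}}\|w\|_{H^1}^2\lesssim\eps\|w\|_{H^1}^3$. Thus $|\mathcal H'|\lesssim\eps\mathcal H$ while $\|w\|_{H^1}\leq c_0$. Since $\|w(0)\|_{H^1}\lesssim\eps$, a continuity argument shows
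\[
\|w(t)\|_{H^1}\lesssim\eps e^{C\eps t}\qquad\text{for }t\leq c\,\eps^{-1}\log(1/\eps),
\]
as long as $u$ is smooth.

Finally, the zonal part of $u$ is conserved, and away from $k_1=0$ we have $\Delta u=\partial_{x_1}^{-1}w-u^2/2$. Hence
\[
\|u\|_{H^3}\lesssim\eps+\|w\|_{H^1}+\|u\|_{H^1}\|u\|_{H^3},
\]
and the last term can be absorbed. The resulting bound controls $\|\nabla u\|_{L^\infty}$, so the solution is smooth on the whole interval.\qed

\end{document}
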